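\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The entropies of continuous piecewise affine maps, and planar simulation by asymmetric damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We determine which numbers occur as the topological entropy of a continuous piecewise affine map of the square with rational coefficients. They are the nonnegative reals of the form $\sup_k\inf_n\alpha(k,n)$, with $\alpha$ a computable array of rationals, and the answer is the same in every higher dimension. This settles two questions of Koiran. It also lowers the dimension in which entropy is known to be uncomputable from four to two, which is optimal. The proof has two parts. We first simulate a counter machine in the plane, using asymmetric damping to drive every orbit that departs from the computation into a trapping set where it converges to the origin. We then program the machine to release entropy at the prescribed rate.
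\end{abstract}

\section{Introduction}

Topological entropy measures the exponential rate at which the orbits of a map become distinguishable. When the map is given by a finite amount of data, one would like to compute this rate from the data, or at least to know which values it can take \cite{Milnor}. We study these questions for continuous piecewise affine maps.

\paragraph{Piecewise affine maps.} We call a map \emph{piecewise affine} if its domain is a finite union of compact rational polytopes, on each of which it is affine with rational coefficients. Continuity and rationality are thus part of the definition. The class is closed under sums, compositions, maxima and minima. We write $x_+=\max(x,0)$.

\paragraph{Entropy.} Let $f$ be a continuous self-map of a compact set $X\subset\mathbb{R}^d$, and put $\rho_T(x,y)=\max_{0\le i<T}|f^i x-f^i y|$. A set is \emph{$(T,\epsilon)$-separated} if its distinct points are at $\rho_T$-distance at least $\epsilon$. If $\mathrm{sep}(Y,T,\epsilon)$ is the largest size of such a subset of $Y$, the topological entropy of $f$ is
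\[
h(f)=\lim_{\epsilon\to0}\ \limsup_{T\to\infty}\frac1T\log \mathrm{sep}(X,T,\epsilon).
\]
We will bound it from above through the entropies $h_\mu(f)$ of invariant probability measures.

\begin{proposition}\label{prop:erg}
If $f$ is Lipschitz, then $h(f)$ is finite and equals the supremum of $h_\mu(f)$ over ergodic $\mu$. If $\mu$ is ergodic, $\mu(Y)>0$, and $\mathrm{sep}(Y,T,\epsilon)\le e^{HT+o(T)}$ for each $\epsilon>0$, then $h_\mu(f)\le H$.
\end{proposition}

For the first assertion, see \cite[Chapters 7 and 8]{Walters}. The second follows from the theorem of Brin and Katok \cite{BK}, which says that the $\rho_T$-balls satisfy $\lim_{\epsilon\to0}\liminf_T -T^{-1}\log\mu(B_T(x,\epsilon))=h_\mu(f)$ for almost every $x$. Indeed, suppose $h_\mu(f)>H'>H$. Then for some $\epsilon$, some $Y'\subset Y$ of positive measure and all large $T$, the balls centered in $Y'$ have measure at most $e^{-H'T}$. But $e^{HT+o(T)}$ of them cover $Y'$, a contradiction.

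\subsection{Computing the entropy}

For a piecewise affine map of the interval, the entropy can be computed to any accuracy: it is approached from above by counting laps of the iterates, and from below by finding horseshoes \cite{MS}. In higher dimensions there is the following obstruction \cite{Koiran}.

\begin{proposition}[Koiran]
No algorithm approximates, to a requested accuracy, the entropy of a given continuous piecewise affine map in dimension four.
\end{proposition}

This says nothing about dimensions two and three, nor about the entropy of any individual map. Koiran posed two questions on the latter point.
\begin{enumerate}
\item[(Q1)] Must the entropy of a piecewise affine map be a computable real number?
\item[(Q2)] Is each nonnegative computable real number the entropy of such a map?
\end{enumerate}
There is one general restriction on the possible values. Call a real number $h$ a \emph{$\Sigma_2$ number} if
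\begin{equation}\label{eq:sigma2}
h=\sup_{k\ge1}\ \inf_{n\ge1}\ \alpha(k,n)
\end{equation}
for a computable function $\alpha$ with rational values. The next statement is a special case of a result in \cite{GHRS}; we include the short proof.

\begin{proposition}\label{prop:nec}
The entropy of a piecewise affine self-map $f$ of $[0,1]^d$ is a $\Sigma_2$ number, and a program for $\alpha$ can be computed from $f$.
\end{proposition}

\begin{proof}
Let $\mathcal U_k$ be a finite cover of $[0,1]^d$ by open rational cubes of diameter less than $1/k$. Let $\nu(k,n)$ be the least size of a subcover of $\bigvee_{i<n}f^{-i}\mathcal U_k$. It is computable, because the sets involved are Boolean combinations of rational half-spaces. By \cite[Chapter 7]{Walters}, $h(f)=\sup_k\lim_n n^{-1}\log\nu(k,n)$, and each limit is an infimum. Take for $\alpha(k,n)$ a rational upper bound for $n^{-1}\log\nu(k,n)$ with error at most $1/n$.
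\end{proof}

Some related results put the two questions in context.
\begin{enumerate}
\item The entropies of multidimensional shifts of finite type are the nonnegative infima of computable sequences \cite{HM}. All nonnegative $\Sigma_2$ numbers occur for cellular automata of dimension at least three \cite{Hochman}.
\item All nonnegative $\Sigma_2$ numbers also occur for computable maps of the Cantor set \cite{GHRS}; see \cite{RS} for analogous results on attractors. A computable map can be given new behavior at each of infinitely many scales. A map with finitely many affine pieces has to produce that behavior by its own dynamics.
\item Planar maps can simulate one-tape Turing machines \cite{Moore,KCG}. However, the entropy of a one-tape machine is computable \cite{Jeandel}, so reproducing its dynamics in the plane does not lead to uncomputable entropy.
\end{enumerate}

\subsection{Continuous simulation: removing spurious orbits}

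\paragraph{The cost of continuity.} A continuous map which simulates a conditional instruction must interpolate between its outcomes. The interpolating points perform steps that the machine does not allow. This is harmless when one follows a single orbit, but entropy counts all orbits, and the illegal steps may form horseshoes of their own. Blondel, Bournez, Koiran and Tsitsiklis \cite{BBKT} controlled such orbits with an additional coordinate, in their proof that stability is undecidable in dimension three. In the plane, two coordinates must carry the computation, detect the illegal steps, and supply the entropy.

\paragraph{Asymmetric damping.} Our remedy comes from Ward's work on quiet $\Sigma\Delta$ quantization \cite{Ward}. The zero-input second-order $\Sigma\Delta$ map conserves one state variable modulo $1$, and it has unwanted periodic orbits which survive uniform damping. Ward damps only on one side of a threshold. The formerly conserved quantity then drifts in a single direction, and orbits in a trapping set are forced to the origin.

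We apply this idea to a quantity conserved modulo powers of $10$. Our undamped maps multiply each coordinate by a power of $10$, and so preserve its decimal mantissa. One coordinate is damped, only where the map is interpolating, and always before the other coordinate is disturbed. Nothing can compensate for the loss before that mantissa is next examined, and the orbit then falls into a trapping set. We borrow this mechanism from \cite{Ward}, but none of the estimates there.

\section{The main result}

With the spurious orbits removed, the restriction in Proposition \ref{prop:nec} turns out to be the only one.

\begin{theorem}\label{mainthm}
Let $d\ge2$. A real number $h$ is the topological entropy of a continuous piecewise affine self-map of $[0,1]^d$ with rational coefficients if and only if it is a nonnegative $\Sigma_2$ number. The map can be computed from a program for $\alpha$ in \eqref{eq:sigma2} and an integer upper bound for $h$.
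\end{theorem}

Computable numbers are $\Sigma_2$ numbers, so the answer to (Q2) is yes. The sum of $4^{-i}$ over the indices $i$ of halting Turing machines is a $\Sigma_2$ number which is not computable, so the answer to (Q1) is no. Both answers hold in the plane. The theorem also strengthens Koiran's result, in the dimension as well as in the degree of unsolvability.

\begin{corollary}
For piecewise affine self-maps of $[0,1]^2$, the property $h(f)>0$ is $\Sigma^0_2$-complete. For every constant $R$, no algorithm approximates $h(f)$ to within $R$, even with an oracle for the halting problem.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:nec}, $h(f)>0$ means that for some $k$ and some rational $\epsilon>0$ we have $\alpha(k,n)\ge\epsilon$ for all $n$. This is a $\Sigma_2^0$ condition. Conversely, take a sentence $\exists k\,\forall n\,\Phi(k,n)$ with $\Phi$ decidable, and a positive integer $R'>2R$. Let $\alpha(k,n)=R'$ if $\Phi(k,n)$ holds and $\alpha(k,n)=0$ otherwise. Theorem \ref{mainthm} produces a map whose entropy is $R'$ if the sentence is true and $0$ if it is false. The truth of such sentences cannot be decided with a halting oracle.
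\end{proof}

\paragraph{Sources of the construction.} Several other known devices enter the proof. Registers are stored as prime exponents of one counter, following Minsky and Conway \cite{Minsky,Conway}, and a stack is stored in the digits of a real number, as in \cite{Moore,KCG}. Entropy is generated by repeatedly folding a cone about its vertex. This phenomenon, and the bound on entropy by the number of affine pieces of the iterates, are known from the work of Buzzi \cite{Buzzi97,Buzzi09} and of Kruglikov and Rypdal \cite{KR}. An infinite list of conditions is enforced by checks which become rarer as they become longer, in the spirit of \cite{HM}.

\section{Proof of Theorem \ref{mainthm}}

Necessity is Proposition \ref{prop:nec}. By Proposition \ref{prop:erg}, restricting a map to a compact set which contains its image does not change its entropy. Hence it suffices to treat $d=2$, since for larger $d$ we may first project onto a two-dimensional face. We proceed as follows.
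\begin{enumerate}
\item In Sections \ref{sec:map} and \ref{sec:trap} we attach a planar map to a machine, and show that every orbit either converges to the origin or eventually follows a run of the machine.
\item In Sections \ref{sec:prog} and \ref{sec:ent} we write a program for which this map has entropy $h$.
\end{enumerate}

Fix integers $b,D\ge2$. A \emph{machine} has finitely many instructions, a counter $N\in\{1,2,\dots\}$, and an infinite stack $\omega\in\{0,\dots,b-1\}^{\mathbb N}$. A \emph{configuration} is a triple $(q,N,\omega)$, with $q$ the current instruction. Apart from \emph{halt}, the instructions are of the types below. Each names its successor, which for a test or a pop may depend on the outcome. Each also has a \emph{duration}, which will be the number of iterations needed to simulate it.
\begin{center}
\begin{tabular}{l|l|l}
type & effect & duration\\ \hline
multiply by an integer $A\ge2$ & $N\leftarrow AN$ & $2N$\\
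add one & $N\leftarrow N+1$ & $2N$\\
test a prime $\ell$ & $N\leftarrow N/\ell$ if $\ell\mid N$, else none & $2\lceil N/\ell\rceil$\\
push $i$ & $\omega\leftarrow i\omega$ & $2N$\\
pop & remove the first symbol of $\omega$ & $2N$\\
burst & $N\leftarrow1$ & $3N$
\end{tabular}
\end{center}

\subsection{The asymmetrically damped map}\label{sec:map}

\paragraph{Charts.} The map will act on a union $K$ of copies, called \emph{charts}, of the quadrilateral
\[
\Omega=\{(u,v): 0\le u\le1,\ -u\le v\le1\},
\]
joined at the origin. Let $Z\subset\Omega$ be the union of the sides $v=-u$ and $u=1$. Each chart comes with an integer $\lambda\ge10$ and a piecewise affine function $\psi:[0,1/\lambda]\times[0,1]\to[0,1]$ such that $\psi(u,0)=0$ and $\psi(0,v)\le v/10$. On its \emph{core} $\Omega_0=\{0\le u\le1/\lambda,\ -u/2\le v\le1\}$ we put
\begin{equation}\label{eq:core}
E(u,v)=\begin{cases}(\lambda u,\ \psi(u,v)), & v\ge0,\\ (\lambda u,\ 2\lambda v), & v\le0.\end{cases}
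\end{equation}

\begin{proposition}\label{prop:ext}
\emph{(i)} The map $E$ has a piecewise affine extension $E:\Omega\to\Omega$ which sends $\Omega\setminus\Omega_0$ into $Z$, and which vanishes on $Z$ and on $\{u\ge2/\lambda\}$.

\emph{(ii)} Any finite number of copies of $\Omega$ can be placed in $[0,1]^2$ by invertible rational linear maps so that they meet only at the origin and there is a piecewise affine retraction of $[0,1]^2$ onto their union.

Both constructions are effective.
\end{proposition}

The proof consists of explicit formulas and is given in Section \ref{sec:ext}. By (ii), it is enough to construct a piecewise affine map $g:K\to K$ of entropy $h$, and then to compose it with the retraction.

On each chart, $g$ equals $E$ except on finitely many disjoint \emph{windows} $\{(u,v)\in\Omega:u\in W\}$, where $W\subset(2/\lambda,1)$ is a closed interval. For each window we will specify a target chart and a piecewise affine map $G:W\times[0,1]\to[0,1]^2$ such that
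\begin{equation}\label{eq:win}
G(u,v)=(0,0)\ \text{ for }u\in\partial W,\qquad G(u,0)\in\{0\}\times[0,1]\ \text{ for }u\in W.
\end{equation}
For $v\ge0$, the point $g(u,v)$ is $G(u,v)$ in the target chart. For $v<0$, it is obtained from $G(u,0)$ by replacing each coordinate by its minimum with $(1+\lambda v)_+$. Then $g$ is continuous and piecewise affine, and it still vanishes on $Z$.

\paragraph{The stack.} Cut $J=[0.5,0.8]$ into $2b-1$ equal closed intervals. Let $J_0,\dots,J_{b-1}$ be the first, third, fifth, and so on, and let $\pi_i:J\to J_i$ be the increasing affine bijection. For $\xi\in J$, let $J_i$ be the nearest of these intervals, taking the smaller $i$ in a tie, and let $\bar\xi$ be its point nearest to $\xi$. The rule
\[
\omega(\xi)=i\ \omega\big(\pi_i^{-1}\bar\xi\,\big)
\]
assigns a stack to every $\xi\in J$, and $\omega(\pi_i\xi)=i\,\omega(\xi)$. Call $\xi$ \emph{exact} if it belongs to the Cantor set generated by the $\pi_i$. Each stack comes from one exact point, and for exact points $\bar\xi=\xi$.

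\paragraph{Branches.} Let $q$ be an instruction. Put $\ell=1$ unless $q$ tests a prime $\ell$, and write
\[
N-1=\ell m+r,\qquad 0\le r<\ell.
\]
A \emph{branch} $\beta$ of $q$ is a choice of the residue $r$ and of an interval $I$. Here $I$ is one of the $J_i$ if $q$ is a pop, and $I=J$ otherwise. A halt has no branches.

The branch determines the next instruction $q'$ and an affine map $\varphi:I\to J$, namely $\pi_i$ for a push, $\pi_i^{-1}$ for a pop, and the identity otherwise. It also determines integers $a\ge1$ and $e\ge0$ such that the new counter satisfies $N'-1=am+e$. The pair $(a,e)$ is $(A,A-1)$ for a multiplication, $(1,1)$ for an addition, $(\ell,r)$ for a test with $r\ne\ell-1$, and $(1,0)$ in the other cases. For a burst we also take $(1,0)$, leaving the reset of the counter to a separate chart.

We use one chart $P_q$ for each instruction, one chart $Q_\beta$ for each branch, and one chart $B_q$ for each burst instruction. Their data are
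\[
\begin{array}{lll}
P_q: & \lambda=10^\ell, & \psi=v/10,\\
Q_\beta: & \lambda=10, & \psi=10^{-a}v,\\
B_q: & \lambda=10, & \psi=10\,u\,z\big(\min(v/u,1)\big),
\end{array}
\]
where $z(\theta)=\dist(D\theta,2\mathbb Z)$ is the zigzag with $D$ laps. The last $\psi$, taken to be $0$ at $u=0$, is linear on each of $D+1$ cones.

\paragraph{Windows.} For each branch $\beta$ of $q$, put $\sigma=100\,b\dist(10^ru,I)$, and let $\bar\xi$ be the point of $I$ nearest to $10^ru$. The window from $P_q$ to $Q_\beta$ is $W=\{\sigma\le3\}$, with
\begin{equation}\label{eq:G1}
G(u,v)=\Big(\min\big\{\max(v/2,\ v-\sigma),\ 3-\sigma\big\},\ \ \min\big\{10^{-e}\varphi(\bar\xi),\ (2-\sigma)_+\big\}\Big).
\end{equation}
We have $W\subset10^{-r}[0.47,0.83]\subset(2/\lambda,1)$. Different windows of $P_q$ are disjoint, because the gaps between the $J_i$ are longer than $0.06/b$. Formula \eqref{eq:G1} contains the asymmetric damping. As $\sigma$ grows from $0$, the first output falls from $v$ to $v/2$, and only afterwards does the second output begin to move.

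Each $Q_\beta$ has the single window $W=[0.6,0.8]$, on which we put $\tau=1-10|u-0.7|$. If $q$ is not a burst, the target is $P_{q'}$ and
\begin{equation}\label{eq:G2}
G(u,v)=\big(\min\{v,\ (4\tau-1)_+\},\ \tau\big).
\end{equation}
If $q$ is a burst, the target is $B_q$ and
\begin{equation}\label{eq:G3}
G(u,v)=\big(\min\{v,\ 2\tau\},\ \min\{v,\ (2\tau-1)_+\}\big).
\end{equation}
Finally, $B_q$ has the single window $W=[0.45,0.85]$, with target $P_{q'}$ and
\begin{equation}\label{eq:G4}
\begin{split}
G(u,v)&=\big(\min\{u,\ (4\tilde\tau-1)_+\},\ \tilde\tau\big),\\
\tilde\tau&=\big(\min\{1-10|v-0.25|,\ 4-20|u-0.65|\}\big)_+.
\end{split}
\end{equation}
All four formulas satisfy \eqref{eq:win}, and the definition of $g$ is complete.

\subsection{A trapping set for the spurious orbits}\label{sec:trap}

Let $\Theta\subset K$ consist of the points which have $u=0$, or have $v\le0$, or lie neither in a core nor in a window.

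\begin{lemma}\label{lem:trap}
Every orbit which meets $\Theta$ converges to the origin.
\end{lemma}

\begin{proof}
A point outside the cores and windows goes into $Z$ and then to the origin. The segment $u=0$ of each chart is invariant, and on it $v$ is divided by at least $10$ at each step. Suppose $u>0$ and $v\le0$. In the core, $u$ is multiplied by $\lambda$ while $v$ remains nonpositive, so the orbit leaves the core with $v\le0$. If it is then in a window, its next point has $u=0$ by \eqref{eq:win}.
\end{proof}

We say that the point
\[
(10^{1-N}\xi,\ \eta)\in P_q,\qquad \xi\in J,\quad 0.6\le\eta\le1,
\]
\emph{represents} the configuration $(q,N,\omega(\xi))$. Let $X(q,N)$ be the set of these points.

\begin{proposition}\label{prop:faith}
An orbit which avoids $\Theta$ contains a representing point. If one of its points represents $(q,N,\omega)$, then $q$ is not a halt. The next representing point occurs after exactly the duration of $q$, and it represents the next configuration of the machine.

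The cores and windows visited in between, and the times of these visits, depend only on $N$ and on the branch taken. At most three of these steps are in windows. For a burst, $N-1$ steps are in the core of $B_q$, all with $0<v\le u$.
\end{proposition}

\begin{proof}
Since $u>0$ expands in every core, the orbit passes through windows infinitely often. It therefore enters the charts $P_q$ infinitely often, each time through \eqref{eq:G2} or \eqref{eq:G4}. At such an entry the first coordinate is positive, so the second exceeds $1/4$.

Consider any point of the orbit in a chart $P_q$ with second coordinate $\eta>1/4$. Write it as $(10^{-n}\xi,\eta)$, with $0.1<\xi\le1$ and $n=\ell m+r$, $0\le r<\ell$. After exactly $m$ steps the orbit leaves the core, at $(10^{-r}\xi,10^{-m}\eta)$. This point must lie in a window, necessarily that of a branch $\beta$ with residue $r$. Its image has positive second coordinate, so $\sigma<2$ in \eqref{eq:G1}. The first coordinate of the image is therefore $10^{-m}\delta\eta$, where
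\[
1/2\le\delta\le1,\qquad\text{and}\qquad \delta=1/2\ \text{ if }\sigma\ge1/2.
\]
As $1/8<\delta\eta\le1$, the orbit leaves the core of $Q_\beta$ after exactly $m$ more steps, with $u=\delta\eta$. It must then be in the window, so $\delta\eta\ge0.6$. Neither factor exceeds $1$, and hence
\begin{equation}\label{eq:key}
\eta\ge0.6\qquad\text{and}\qquad\sigma<1/2.
\end{equation}

The first inequality applies at every entry into a chart $P_q$. It shows that, along this orbit, the first output of \eqref{eq:G2} is always $v$, and that of \eqref{eq:G4} is always $u$. The second inequality shows that the second output of \eqref{eq:G1} is $10^{-e}\varphi(\bar\xi)$. Thus the orbit reaches the window of $Q_\beta$ with
\[
v=10^{-(am+e)}\varphi(\bar\xi).
\]

If $q$ is not a burst, this number is the first coordinate of the next entry, which occurs $2m+2$ steps after the point considered. If $q$ is a burst, then $m=n$, and the second output of \eqref{eq:G3} is positive, so $2\tau>1$. The orbit then enters $B_q$ with $u=10^{-n}\bar\xi$ and $0<v\le u$. These inequalities persist in the core, which is left after $n$ steps with $u=\bar\xi$. The next entry has first coordinate $\bar\xi$, and occurs $3n+3$ steps after the point considered.

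In both cases the next entry is a representing point. No intermediate point is one, since a step in the core of $P_q$ makes $v\le0.1$. Finally, suppose that the point considered was itself representing, so that $\xi\in J$ and $n=N-1$. For a pop, \eqref{eq:key} shows that $I$ is the interval $J_i$ nearest to $\xi$. For the other instructions $\bar\xi=\xi$. By the definitions of $\omega(\xi)$, $\varphi$, $a$ and $e$, the new point represents the next configuration.
\end{proof}

\begin{remark}
The damping is what gives the second inequality in \eqref{eq:key}. Without it, orbits with $1<\sigma<2$ would continue with a corrupted counter and stack. Its one-sidedness, $\delta\le1$, gives the first inequality: a later error cannot conceal an earlier one.
\end{remark}

Conversely, every run is followed by some orbit, and a burst is followed by many.

\begin{lemma}\label{lem:lift}
Suppose that the machine passes from $(q,N,\omega(\xi))$ to $(q',N',\omega(\xi'))$, with $\xi,\xi'$ exact. For each $\eta'\in[0.6,0.8]$ there is $\eta\in[0.6,0.8]$ such that $(10^{1-N}\xi,\eta)\in P_q$ reaches $(10^{1-N'}\xi',\eta')\in P_{q'}$ after the duration of $q$. If $q$ is a burst, there are $D^{N-1}$ such values of $\eta$ with mutual distances at least $(10D)^{1-N}/120$.
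\end{lemma}

\begin{proof}
Here $\sigma=0$ in \eqref{eq:G1}, so the orbit reaches the window of $Q_\beta$ with $u=\eta$. We take $\eta=0.6+\tau/10$, where $\tau\in[0,1]$ is at our disposal. If $q$ is not a burst, choose $\tau=\eta'$.

For a burst, put $n=N-1$. Choose $v_*\in[0.15,0.35]$ with $1-10|v_*-0.25|=\eta'$. Then \eqref{eq:G4} sends $(\xi,v_*)$ to $(\xi,\eta')$. We have $v_*/\xi\in[1/6,5/6]$ and $z^n(\theta)=\dist(D^n\theta,2\mathbb Z)$. So the equation $z^n(\theta)=v_*/\xi$ has $D^n$ solutions in $(0,1)$, at mutual distances at least $D^{-n}/3$. For each of them, choose $\tau$ by $2\tau-1=10^{-n}\xi\theta$. The orbit enters $B_q$ at $10^{-n}\xi\,(1,\theta)$ and reaches $(\xi,v_*)$ after $n$ steps. The separation follows from $\eta=0.65+10^{-n}\xi\theta/20$.
\end{proof}

\subsection{The program}\label{sec:prog}

We regard the exponents of finitely many primes in $N$ as registers. A multiplication increments a register, and a test decrements it or reports that it is zero.

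Let $\mathcal A$ be a set of triples $p=(t,w,j)$ of nonnegative integers whose complement is computably enumerable; it will be chosen at the end. Let $U$ be a register machine which halts on input $p$ exactly when $p\notin\mathcal A$. The number of its registers can be bounded independently of $\mathcal A$: take a universal register machine \cite{Minsky}, preceded by instructions which load a suitable index. Write
\[
|p|=t+w+j,\qquad [p]=1^t\,0\,1^w\,0\,1^j\,0.
\]
To \emph{read a block} means to pop symbols until one different from $1$ has been popped. The program repeats the following \emph{cycle}, whose first instruction is called $q_0$.

\begin{enumerate}
\item \emph{Load.} Read three blocks, counting their $1$'s in three registers. Call the result $p$.
\item \emph{Count.} Pop symbols as long as they equal $b-1$, counting them in a register. Call their number $s$ the \emph{depth} of the cycle. When a symbol $i<b-1$ is popped, push $i+1$ and then $s$ zeros, keeping a copy of $s$. This adds $1$ to the stack, read as a $b$-adic integer.
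\item \emph{Check.} Copy $p$ into the input registers of $U$ and run $U$ for $s$ steps, decrementing the copy of $s$ before each step. If $U$ halts, then halt. Otherwise clear its registers.
\item \emph{Store.} Put two copies of the word $[p]$ on top of the stack, and clear all registers.
\item \emph{Inflate.} Read three blocks. After each $1$, perform $N\leftarrow bN$ in the first block, $N\leftarrow N+1$ in the second, and $N\leftarrow2N$ in the third.
\item \emph{Burst}, and return to $q_0$.
\end{enumerate}
Copying, clearing, and pushing a string of equal symbols are done by the usual loops, each of which counts one register down to zero.

\begin{lemma}\label{lem:runs}
Consider an infinite run, from any configuration, along which $N$ does not tend to infinity. It reaches a configuration $(q_0,1,[p]\,\omega)$ with $p\in\mathcal A$, and then completes infinitely many cycles, each of which adds $1$ to $\omega$. Conversely, if $p\in\mathcal A$, the run from $(q_0,1,[p]\,0^\infty)$ completes infinitely many cycles.
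\end{lemma}

\begin{proof}
A cycle is a finite succession of loops, if we count the clocked execution of $U$ as one loop. A loop which counts a register down ends, whatever the configuration in which it is started. Every other loop pops the stack, increases $N$ at each pass, and never decreases $N$. So a run which stays in one loop forever has $N\to\infty$, and our run performs infinitely many bursts.

After the first burst, $N=1$ and all registers are zero. The following cycle loads some $p$ and ends at $(q_0,1,[p]\,\omega)$ for some $\omega$. Each later cycle keeps $p$ and adds $1$ to $\omega$. Among any $b^s$ consecutive cycles, exactly one has depth at least $s$. The depths are thus unbounded, so $U$ does not halt on $p$. For the converse, all depths are finite and no check halts the run.
\end{proof}

\paragraph{The cost of a cycle.} A cycle of depth $s$ which starts at $(q_0,1,[p]\,\omega)$ executes at most
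\begin{equation}\label{eq:count}
C_0\,(1+|p|+s)
\end{equation}
instructions. The integer $C_0$ is independent of $b$, $D$ and $\mathcal A$. Indeed, the numbers of loops and registers are bounded, a step of $U$ costs boundedly many instructions, and the registers of $U$ sum to at most $|p|+s$ when they are cleared.

In Steps 1--4, an instruction multiplies $N$ by at most the largest register prime, and lasts at most $2N$. Hence these steps have total duration at most
\begin{equation}\label{eq:slow}
\Gamma^{\,1+|p|+s},
\end{equation}
where the integer $\Gamma$ is again independent of $b$, $D$ and $\mathcal A$. We now fix $b=2\Gamma$.

Step 5 begins with $N=1$ and ends with $N$ equal to
\[
L(p)=2^j(b^t+w).
\]
In this step each symbol $1$ costs $4N$ and each $0$ costs $2N$. So Steps 5 and 6 together last
\[
S(p)=4\sum_{i<t}b^i+2b^t+4\sum_{i<w}(b^t+i)+2(b^t+w)+4(2^j-1)(b^t+w)+5L(p).
\]
For fixed $w$ and $j$ it follows that
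\begin{equation}\label{eq:gamma}
\lim_{t\to\infty}\frac{S(p)}{L(p)}=\gamma(w,j):=9+\frac{4}{2^j}\Big(w+\frac1{b-1}\Big).
\end{equation}
These limits are dense in $[9,\infty)$.

\subsection{The entropy of the map}\label{sec:ent}

Each of the formulas \eqref{eq:G1}--\eqref{eq:G4} is built from a bounded number of affine functions by maxima and minima. There is thus an absolute integer $C_1$ such that each window map $G$ takes its values from a list of at most $\exp(C_1)$ affine maps. Put
\[
H^-(p)=\frac{(L(p)-1)\log D}{S(p)+2\Gamma^{1+|p|}},\qquad
H^+(p)=\frac{L(p)\log D+3C_0C_1(2+|p|)}{S(p)}.
\]
Neither quantity depends on $\mathcal A$. By \eqref{eq:gamma} and $b=2\Gamma$,
\begin{equation}\label{eq:lim}
\lim_{t\to\infty}H^-(t,w,j)=\lim_{t\to\infty}H^+(t,w,j)=\frac{\log D}{\gamma(w,j)}.
\end{equation}

\begin{proposition}\label{prop:bounds}
With the convention $\sup\emptyset=0$, the map $g$ attached to the program satisfies
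\[
\sup_{p\in\mathcal A}H^-(p)\ \le\ h(g)\ \le\ \sup_{p\in\mathcal A}H^+(p).
\]
\end{proposition}

\begin{proof}
\emph{Lower bound.} Fix $p\in\mathcal A$, write $L=L(p)$ and $S=S(p)$, and consider the first $M$ cycles of the run from $(q_0,1,[p]\,0^\infty)$. At most $Mb^{-s}$ of them have depth $s$. By \eqref{eq:slow}, their total duration is at most
\[
T_M=MS+M\sum_{s\ge0}b^{-s}\Gamma^{1+|p|+s}=M\big(S+2\Gamma^{1+|p|}\big).
\]
Apply Lemma \ref{lem:lift} backwards along this run, starting from $\eta'=0.7$. There are $D^{L-1}$ choices at each burst, which gives $D^{(L-1)M}$ orbits. Take two of them, and look at the last burst at which their choices differ. At the start of that instruction they lie in the same chart, with second coordinates at least $(10D)^{1-L}/120$ apart. Their initial points are therefore $(T_M,\epsilon)$-separated, for an $\epsilon>0$ independent of $M$. Letting $M\to\infty$ gives $h(g)\ge H^-(p)$.

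\medskip
\noindent\emph{Upper bound.} The point mass at the origin has entropy zero. Let $\mu$ be any other ergodic measure. By Lemma \ref{lem:trap} and Poincar\'e recurrence, almost every orbit avoids $\Theta$. By Proposition \ref{prop:faith}, it then meets one of the countably many sets $X(q,N)$ and follows an infinite run. By recurrence again, it almost surely returns to that set infinitely often, so the counter does not tend to infinity.

Lemma \ref{lem:runs} now applies. Since $\mu$ is invariant and $\mathcal A$ is countable, there are $p\in\mathcal A$ and a set $Y$ with $\mu(Y)>0$ such that each point of $Y$ represents a configuration $(q_0,1,[p]\,\omega)$ and has an orbit avoiding $\Theta$. We estimate $\mathrm{sep}(Y,T,\epsilon)$ in three steps, with $L=L(p)$ and $S=S(p)$ as before.

\begin{enumerate}
\item In Step 2 of the program, the counter at least doubles after each symbol $b-1$, and a pop lasts $2N$. So the instructions begun before time $T$ involve only the first $1+\log_2T$ symbols of $\omega$. Up to time $T$, the points of $Y$ therefore follow only $T^{O(1)}$ different sequences of branches.

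\item Fix one such sequence. It begins $M\le1+T/S$ cycles. For each $s\ge1$, at most $1+Mb^{-s}$ of them have depth at least $s$. The depths reached before time $T$ thus sum to at most $M+1+\log_2T$. By \eqref{eq:count}, the number of instructions begun is at most
\[
C_0(2+|p|)M+O(\log T).
\]
By Proposition \ref{prop:faith}, the sequence determines which core or window is visited at each time. A step in the core of a chart $P_q$ or $Q_\beta$ uses a single affine map, because $v>0$. A step in the core of $B_q$ uses one of $D$ affine maps, and there are fewer than $LM$ such steps. Each instruction has at most three window steps. Summing over the sequences of branches, the number of sequences of affine maps used by points of $Y$ up to time $T$ is at most
\[
T^{O(1)}\,D^{LM}\exp\big(3C_0C_1(2+|p|)M\big)\le\exp\big(H^+(p)\,T+O(\log T)\big),
\]
where we may take $M=1+T/S$.

\item Consider the points of $Y$ which use one given sequence of affine maps. For two of them, $\rho_T(x,y)=\max_{i<T}|\Lambda_i(x-y)|$, where the $\Lambda_i$ are fixed linear maps and $\Lambda_0$ is the identity. The right side is a norm of $x-y$. In this norm our set has diameter at most $\sqrt2$, since $K\subset[0,1]^2$. Comparing the areas of balls shows that an $\epsilon$-separated subset has at most $(1+2\sqrt2/\epsilon)^2$ points, whatever the norm.
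\end{enumerate}
Hence $\mathrm{sep}(Y,T,\epsilon)\le\exp(H^+(p)T+o(T))$. Proposition \ref{prop:erg} gives $h_\mu(g)\le H^+(p)$, and with it the upper bound for $h(g)$.
\end{proof}

It remains to choose $D$ and $\mathcal A$. Let $h\ge0$ be given by \eqref{eq:sigma2}. Take $D\ge2$ with $\log D\ge9h$, and put
\[
\mathcal A=\Big\{p=(t,w,j):\ H^+(p)\le\inf_n\alpha(k,n)\ \text{ for some }1\le k\le t\Big\}.
\]
A triple lies outside $\mathcal A$ exactly when, for each $k\le t$, there is $n$ with $\alpha(k,n)<H^+(p)$. The numbers $H^+(p)$ are uniformly computable, so the complement of $\mathcal A$ is computably enumerable, as required.

Every $p\in\mathcal A$ has $H^+(p)\le h$, so $h(g)\le h$ by Proposition \ref{prop:bounds}. This settles the case $h=0$. If $h>0$, the density of the numbers \eqref{eq:gamma} provides $w,j$ for which $h'=(\log D)/\gamma(w,j)$ is less than $h$ and as close to $h$ as we please. Choose $k$ with $\inf_n\alpha(k,n)>h'$. By \eqref{eq:lim}, the triple $(t,w,j)$ belongs to $\mathcal A$ for all large $t$, and therefore
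\[
h(g)\ge\lim_{t\to\infty}H^-(t,w,j)=h'.
\]
Thus $h(g)=h$. Each step of the construction is effective in $D$ and in a program for $\alpha$, and Theorem \ref{mainthm} is proved.

\section{Conclusions and open problems}

In dimension one, the entropy of a piecewise affine map is computable. From dimension two onwards, it takes every finite value that is possible for a computable map of the Cantor set. The two quantifiers in \eqref{eq:sigma2} have separate origins in our maps. The infimum comes from checks of unbounded depth, which almost every orbit of a nontrivial ergodic measure must pass. The supremum comes from measures which spend more and more of their time near the origin.

Our maps are far from invertible. They collapse open sets to a point, and their bursts fold a cone onto itself. The argument therefore says nothing about piecewise affine homeomorphisms, which in the plane are considerably more rigid \cite{Buzzi09}. It would be of interest to describe their entropies, and to find the least dimension, if there is one, in which these can be uncomputable.

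The folds also rely on the lack of differentiability at the origin. For this reason the construction does not apply to polynomial maps of the plane, which are among the examples considered in \cite{Milnor}. Finally, we have made no effort to keep the number of affine pieces small, and we do not know how few suffice for an uncomputable entropy.

\section{Proof of Proposition \ref{prop:ext}}\label{sec:ext}

\begin{proof}
(i) The function $\zeta(u,v)=2u+v$ maps $Z$ bijectively onto $[0,3]$, with piecewise affine inverse
\[
\zeta^{-1}(y)=\big(\min(y,1),\ |y-1|-1\big).
\]
Formula \eqref{eq:core} maps $\Omega_0$ into $\Omega$, and maps the two sides $u=1/\lambda$ and $v=-u/2$ of $\Omega_0$ into $Z$. For $(u,v)$ in the closure of $\Omega\setminus\Omega_0$, put
\[
\bar u=\min(u,1/\lambda),\qquad \bar v=\max(v,-\bar u/2),\qquad \Delta=(u-\bar u)+(\bar v-v).
\]
The point $(\bar u,\bar v)$ lies on one of those two sides, so we may define
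\[
E(u,v)=\zeta^{-1}\Big(\big(\zeta(E(\bar u,\bar v))-3\lambda\Delta\big)_+\Big)\in Z.
\]
This is piecewise affine. It agrees with \eqref{eq:core} where both are defined, since $\Delta=0$ there. We check the two vanishing properties.
\begin{enumerate}
\item If $u\ge2/\lambda$, then $3\lambda\Delta\ge3$, so $E(u,v)=(0,0)$. This includes the side $u=1$.
\item If $v=-u$, then $\bar v=-\bar u/2$. Hence $\zeta(E(\bar u,\bar v))=\lambda\bar u$ and $\Delta\ge\bar u/2$, so again $E(u,v)=(0,0)$.
\end{enumerate}

(ii) The set $\Omega$ spans the cone generated by $(1,-1)$ and $(0,1)$. Suppose that $\nu$ copies are needed. For $0\le i<\nu$, place the $i$th copy by sending these two generators to $\epsilon(1,3i+1)$ and $\epsilon(1,3i+2)$, where the rational $\epsilon>0$ is small enough that all copies lie in the square. The $\nu$ image cones meet only at the origin.

The rays through $(1,n)$, for $0\le n<3\nu$, and the vertical axis cut the positive quadrant into sectors. Send the vertical axis and the rays with $3\mid n$ to the origin, fix the other rays pointwise, and extend linearly on each sector. This retracts the quadrant onto the union of the $\nu$ cones. In the coordinates of each cone, follow it by
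\[
(u,v)\mapsto\big(u^*,\ \max\{-u^*,\min(v,1)\}\big),\qquad u^*=\min(u,1),
\]
which retracts the cone onto $\Omega$. The composition, restricted to $[0,1]^2$, is the required retraction.
\end{proof}

\end{document}
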